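\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\QED}{{\hfill$\Box$\medskip}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hg}{\hat{g}}

\begin{document}
\begin{center}
{\Large \bf Surgery invariance of the Yamabe invariant\\[1mm]
from a Hardy inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.7cm}

\begin{abstract}
We give a short proof of Petean's theorem that, in dimension $n\geq 4$,
a non-positive Yamabe invariant is preserved by surgeries on spheres whose
dimension is not $1$, $n-2$ or $n-1$. A thin handle is attached to the given
metric with a single cut-off function, and the negative scalar curvature so
created is absorbed by a Hardy inequality. No earlier surgery theorem is used,
and neither is the solution of the Yamabe problem.
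\end{abstract}

\section{Introduction}

Let $M$ be a closed smooth manifold of dimension $n\geq 3$, and put
$a=4(n-1)/(n-2)$ and $p=2n/(n-2)$. To a Riemannian metric $g$ with scalar
curvature $s_g$ we associate the quadratic form
$$Q_g(u)=\int_M \left( a|du|^2+s_g u^2\right) dvol_g .$$
For $u$ smooth and positive, $Q_g(u)/\|u\|_p^2$ is the normalized total scalar
curvature of the metric $u^{4/(n-2)}g$. The Yamabe constant of the conformal
class $[g]$ and the {\it Yamabe invariant} of $M$ are
$$Y(M,[g])=\inf_u \frac{Q_g(u)}{\|u\|_p^2},\qquad
Y(M)=\sup_{g} Y(M,[g])$$
(see \cite{Kobayashi, LeeParker}). Since $Q_g(|u|)=Q_g(u)$, approximation shows
that the infimum is the same over smooth positive functions as over all
non-zero Lipschitz functions. We will work with the latter.

\vspace{.3cm}

Our purpose is to give a simple proof of the following result of Petean
\cite[Theorem 1]{Petean}. He used it to compute the invariant of many
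four-manifolds and to obstruct Einstein metrics on them.

\begin{theorem}
Let $M$ be closed and connected, with $n\geq 4$ and $Y(M)\leq 0$. If $\hM$
results from $M$ by a finite sequence of surgeries, none of them on a sphere of
dimension $1$, $n-2$ or $n-1$, then $Y(\hM)=Y(M)$.
\end{theorem}

As in \cite{Petean}, a $0$-dimensional surgery on a connected manifold is
understood to be the one that adds a summand $S^1\times S^{n-1}$. We will see
at the end of Section 2 that this convention is necessary.

\vspace{.3cm}

Petean obtains the theorem by undoing each surgery with a second one, and we
will keep this step. The difficulty lies in the two results which he then
quotes. Surgery in codimension at least three preserves positive scalar
curvature (Gromov and Lawson \cite{GL}, Schoen and Yau \cite{SY}), and it does
not lower a non-positive Yamabe invariant (Petean and Yun \cite{PY}; the case of
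connected sums is due to Kobayashi \cite{Kobayashi}). The proof in \cite{PY}
bends a tube around the sphere in many small steps, following \cite{GL}. It then
runs two homotopies of metrics, controls the volume throughout, and appeals to
the existence of metrics of constant scalar curvature.

Later work has strengthened these results. B\"ar and Dahl \cite{BD} control the
low eigenvalues of the conformal Laplacian, relying on the construction of
\cite{GL}. Ammann, Dahl and Humbert \cite{ADH} obtain a bound which covers
positive values of $Y$, through an analysis of solutions of the Yamabe equation
on degenerating necks. Their introduction also gives references to approaches of
LeBrun and of Akutagawa and Botvinnik. Frenck, Hanke and Hirsch \cite{FHH} have
recently built fully explicit handles with pointwise curvature bounds.

\vspace{.3cm}

We will not try to bound the scalar curvature of the new metric from below. The
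metric is simply a convex combination of the old one and a product metric on the
handle. One integration by parts removes from $Q$ the second radial derivatives
of the metric, which are what makes bending delicate. What remains near the
handle is a large positive potential, and it pays for cutting any function into
a piece near the handle and a piece on $M$. Both quoted results follow from the
resulting inequality, with no volume estimate and no elliptic theory.

The tools are classical. Thin product handles come from \cite{GL}, and the
curvature identity in Lemma 1 is the one familiar from the second variation
arguments of \cite{SY}. Completing a square against a divergence is the usual
proof of Hardy's inequality. The identity used to cut functions is the IMS
localization formula \cite[Chapter 3]{CFKS}. The closest earlier argument is in
\cite[Section 3]{BD}, where the forms before and after surgery are compared by
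cutting off functions, and where integration by parts is used to show that the
spectrum is $C^1$-continuous in the metric. Our contribution is to observe that
these tools make the bending construction unnecessary.

\section{Invariance under surgery}

The following proposition contains the results of \cite{PY} and \cite{GL, SY}
that we need. We will prove it from the definitions in Section 3.

\begin{proposition}
Let $\hM$ be obtained from a closed $n$-manifold $M$ by surgery on a sphere of
dimension $k\leq n-3$.

(a) If $Y(M)\leq 0$, then $Y(\hM)\geq Y(M)$.

(b) If $Y(M)>0$, then $Y(\hM)>0$.
\end{proposition}

{\it Proof of Theorem 1} (following \cite{Petean}): Consider first a single
surgery, on a $k$-sphere. The case $k=n$ would force $M=S^n$, whose invariant is
positive. So either $2\leq k\leq n-3$ or $k=0$. In both cases $M$ can be
recovered from $\hM$ by a surgery of codimension at least three.

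If $2\leq k\leq n-3$, we use the sphere $\{0\}\times S^{n-k-1}$ in the attached
handle $D^{k+1}\times S^{n-k-1}$. Its codimension is $k+1\geq 3$. If $k=0$, we
use a circle $S^1\times\{q\}$ in the summand $S^1\times S^{n-1}$. Its
codimension is $n-1\geq 3$, and surgery on it turns the summand into
$(S^1\times D^{n-1})\cup (D^2\times S^{n-2})=S^n$.

Part (a) gives $Y(\hM)\geq Y(M)$. Part (b), applied to the reverse surgery,
shows that $Y(\hM)\leq 0$. So part (a) also applies to the reverse surgery, and
$Y(M)\geq Y(\hM)$. Since $\hM$ is again connected and has non-positive
invariant, the theorem follows by induction on the number of surgeries.
\QED

{\it Remark}: On an orientable manifold there is a second $0$-dimensional
surgery, which adds the non-orientable $S^{n-1}$-bundle $T$ over $S^1$. It can
change the invariant. To see this, let $N$ be the product of two $K3$ surfaces
and $M=N\# N$. Recall that $Y>0$ exactly when there is a metric of positive
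scalar curvature. As $M$ is spin and $\hat{A}(M)=8\neq 0$, Lichnerowicz's
theorem \cite{Lich} gives $Y(M)\leq 0$. On the other hand $N\#\overline{N}$ is a
simply connected spin boundary of dimension at least five, so it has such a
metric by \cite[Theorem B]{GL}. Sliding one copy of $N$ around an
orientation-reversing loop gives $M\# T\cong N\#\overline{N}\# T$. Hence
$Y(M\# T)>0$ by Proposition 1(b). This remark is not used elsewhere.

\section{Attaching a thin handle}

We will now prove Proposition 1. Fix a metric $g$ of unit volume on $M$. Let $W$
be the surgery sphere, $h=g|_W$, and $m=n-k-1\geq 2$. We write $\sigma$ for the
unit round metric on $S^m$.

We may take the normal framing of $W$ to be $g$-orthonormal, since this does not
change its homotopy class. Let $r$ be the distance to $W$. For some $R>0$ the
normal exponential map identifies $\{r<R\}$ with
$W\times\{y\in{\bf R}^{m+1}:|y|<R\}$, so that $r=|y|$ and $g=h+|dy|^2$ along
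$W$. By the Gauss lemma, $g=dr^2+g_r$ on $W\times(0,R)\times S^m$.

Let $D$ be a closed $(k+1)$-disc with a collar $W\times[0,R]$, where
$\partial D=W\times\{R\}$. Fix a metric $b$ on $D$ which equals $dr^2+h$ on the
collar. Then $\hM$ is the union of $M-W$ and ${\rm int}(D)\times S^m$, glued
along $W\times(0,R)\times S^m$. We set $r=0$ on the part of $\hM$ outside $M-W$.

Choose a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on
$[2,\infty)$ and $0\leq\chi'\leq 4/3$. For $0<\delta<R/2$ our metric on $\hM$ is
$$\hg=\chi(r/\delta)\,g+\bigl(1-\chi(r/\delta)\bigr)\,(b+4\delta^2\sigma).$$

On $\{0<r<R\}$ it has the form $dr^2+\hg_r$. Let $A=\frac12\partial_r\hg_r$ be
the second fundamental form of the level sets of $r$, let $H$ be its trace, and
put
$$V=s_{\hg_r}-|A|^2+\frac{H^2}{n-1}.$$
For $0<r\leq\delta$ the metric $\hg_r$ does not depend on $r$, so there $H=0$
and $V=s_{\hg}$. We define $V=s_{\hg}$ on $\{r=0\}$ as well. Integrals below are
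taken with respect to $\hg$. The first lemma is our Hardy inequality.

\begin{lemma}
Every Lipschitz function $v$ on $\hM$ with support in $\{r<R\}$ satisfies
$Q_{\hg}(v)\geq\int Vv^2$.
\end{lemma}

{\it Proof}: The field $X=Hv^2\partial_r$ extends by zero to a Lipschitz vector
field on $\hM$. On $\{0<r<R\}$ the Gauss equation and the traced Riccati
equation give
$$s_{\hg}=s_{\hg_r}-2\partial_rH-H^2-|A|^2,$$
while ${\rm div}\,X=(\partial_rH+H^2)v^2+2Hv\,\partial_rv$. Therefore, almost
everywhere,
\begin{align*}
a|dv|^2+s_{\hg}v^2+2\,{\rm div}\,X
&\geq a(\partial_rv)^2+4Hv\,\partial_rv+\left(s_{\hg_r}-|A|^2+H^2\right)v^2\\
&=a\left(\partial_rv+\tfrac{2}{a}Hv\right)^2+Vv^2\ \geq\ Vv^2,
\end{align*}
where we have used $1-4/a=1/(n-1)$. The resulting inequality also holds on
$\{r\leq\delta\}$, where $X=0$ and $V=s_{\hg}$. Now integrate over $\hM$.
\QED

The codimension hypothesis enters only in the next lemma. Put
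$\rho=\max(r,2\delta)$.

\begin{lemma}
There is $r_0>0$, with $r_0<R$ and $nr_0^2\leq 1$, such that for every
$\delta<r_0/2$ we have $V\geq 2/(n\rho^2)$ on $\{r\leq r_0\}$.
\end{lemma}

{\it Proof}: It is enough to show that $\rho^2V\geq 4/n-o(1)$, uniformly as
$\rho\to 0$. On $\{r\leq\delta\}$ this is clear, because
$\rho^2V=m(m-1)+4\delta^2s_b$.

For the other points, consider a model metric $|d\xi|^2+dt^2+f(t)^2\sigma$ with
$\xi\in{\bf R}^k$ and $|f'|\leq 1$. The level sets of $t$ have scalar curvature
$m(m-1)/f^2$. Their principal curvatures are $f'/f$ ($m$ times) and $0$. Since
$2\leq m\leq n-1$, the potential $V_f$ of the model satisfies
\begin{equation}\label{model}
f^2V_f=m\left(m-1-f'^2\right)+\frac{m^2f'^2}{n-1}
\ \geq\ \frac{m^2}{n-1}\left(1-f'^2\right)+\frac{m^2f'^2}{n-1}
\ >\ \frac4n .
\end{equation}

We reduce to this model by rescaling. Take $h$-normal coordinates $x$ centered
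at a point $w\in W$. In the coordinates $(x,y)$ the metric $g$ is Euclidean at
the origin, and its first and second derivatives are bounded independently of
$w$. Substitute $(x,y)=\lambda(\xi,\zeta)$ and $t=|\zeta|=r/\lambda$. As
$\lambda\to 0$,
$$\lambda^{-2}g\to|d\xi|^2+dt^2+t^2\sigma,\qquad \lambda^{-2}h\to|d\xi|^2,$$
in $C^2$ on compact sets and uniformly in $w$. The potential depends
continuously on the $2$-jet of the metric, and that of $\lambda^{-2}\hg$ is
$\lambda^2V$.

At a point with $r\geq 2\delta$ we have $\hg=g$, and we take $\lambda=r=\rho$.
The limit is the model $f(t)=t$ at $t=1$, so (\ref{model}) gives the claim.

At a point with $\delta\leq r\leq 2\delta$ we take $\lambda=\delta=\rho/2$. The
limit of $\delta^{-2}\hg$ is the model with
$$f^2=\chi t^2+4(1-\chi),\qquad 1\leq t\leq 2 .$$
Here $t\leq f\leq 2$, and concavity of the square root gives
$f\geq\chi t+2(1-\chi)\geq 2-\chi t$. Moreover
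$ff'=\chi t-\frac12\chi'(4-t^2)$ and $0\leq\frac12\chi'(4-t^2)\leq 2$. Hence
$$-f\leq\chi t-2\leq ff'\leq t\leq f,$$
that is, $|f'|\leq 1$. So (\ref{model}) applies, and
$\rho^2V\to 4V_f\geq f^2V_f>4/n$.
\QED

{\it Proof of Proposition 1}: Given $\epsilon>0$, let $\theta(r)$ be the
decreasing solution of
$$a\,\theta'^2=\frac{\sin^2\theta}{nr^2}+\epsilon,\qquad\theta(r_0)=0 .$$
It exists on $(0,r_0]$, since the right side is smooth, positive, and bounded
for $r$ away from $0$. It reaches $\pi/2$ at some $r_1>0$. Otherwise we would
have $|\theta'|\geq c/r$ on $(0,r_0/2]$ for some $c>0$, and $\theta$ would be
unbounded. Keep $\theta$ on $[r_1,r_0]$, and set $\theta=\pi/2$ for $r\leq r_1$
and $\theta=0$ for $r\geq r_0$. This defines a Lipschitz function on $\hM$. Now
fix $\delta<r_1/2$.

For a Lipschitz function $u$ on $\hM$, put $u_1=u\cos\theta$ and
$u_2=u\sin\theta$. The function $u_1$ is supported in $\{r\geq r_1\}$, where
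$\hg=g$, so we can regard it as a function on $M$. The function $u_2$ is
supported in $\{r\leq r_0\}$. From $u_1^2+u_2^2=u^2$ and
$|du_1|^2+|du_2|^2=|du|^2+u^2|d\theta|^2$ we get
$$Q_{\hg}(u)=Q_g(u_1)+Q_{\hg}(u_2)
-\int_{r_1<r<r_0}\left(\frac{u_2^2}{n\rho^2}+\epsilon u^2\right).$$
By Lemmas 1 and 2, $Q_{\hg}(u_2)\geq\int 2u_2^2/(n\rho^2)$. Since
$n\rho^2\leq 1$ on the support of $u_2$, we arrive at
\begin{equation}\label{main}
Q_{\hg}(u)\ \geq\ Y(M,[g])\,\|u_1\|_p^2+\int u_2^2-\epsilon\int_{r>r_1}u^2 .
\end{equation}
The set $\{r\geq r_1\}$ has volume at most $1$, so on it the $L^2$ norm is
bounded by the $L^p$ norm.

\vspace{.2cm}

(a) Here $Y(M,[g])\leq 0$ for every $g$. Since $\|u_1\|_p\leq\|u\|_p$,
inequality (\ref{main}) gives
$Q_{\hg}(u)\geq\left(Y(M,[g])-\epsilon\right)\|u\|_p^2$. Hence
$Y(\hM)\geq Y(M,[g])-\epsilon$, and both $g$ and $\epsilon$ were arbitrary.

\vspace{.2cm}

(b) Choose $g$ with $Y(M,[g])>0$, and take
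$\epsilon=\frac12\min\{Y(M,[g]),1\}$. Since $\|u_1\|_p\geq\|u_1\|_2$, inequality
(\ref{main}) gives $Q_{\hg}(u)\geq\epsilon\int u^2$. It follows that
$$a\int|du|^2\leq Q_{\hg}(u)+\max|s_{\hg}|\int u^2\leq C\,Q_{\hg}(u)$$
with $C$ independent of $u$. The Sobolev inequality
$\|u\|_p^2\leq C'\int(|du|^2+u^2)$ on the closed manifold $(\hM,\hg)$ now shows
that $Y(\hM,[\hg])>0$.
\QED

\end{document}
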